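\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,enumitem,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\allowdisplaybreaks[1]

\begin{document}

\title{Admissible Improved Estimation for Independent Poisson Processes Under Squared Error Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The means of $d$ independent Poisson observations are estimated under the sum of squared errors. The usual estimator has been known since 1975 to be inadmissible when $d\ge3$, but, to our knowledge, no admissible estimator that dominates it has been exhibited. This paper constructs one for every $d\ge3$. The means are given exponential priors, and the unknown scales are written in coordinates in which the Fisher metric of the marginal model is Euclidean. Every regular superharmonic function that is nonincreasing in these coordinates is shown to give a stepwise Bayes estimator whose risk is nowhere larger than that of the usual one. Stein's harmonic function gives an estimator that is also admissible and has no tuning constant. The results extend to Poisson processes with different durations. The new estimator agrees with Peng's estimator to first order for large counts, and it attains Peng's risk reduction bound up to an absolute constant factor.
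\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{ounts} from several sources are often used to estimate all the underlying rates at once. Let $X=(X_1,\dots,X_d)$ have the distribution
\begin{equation*}
p(x\mid\lambda)=\prod_{i=1}^d\frac{\lambda_i^{x_i}e^{-\lambda_i}}{x_i!},\qquad x\in\N^d,
\end{equation*}
where $\N=\{0,1,\dots\}$ and $\lambda\in(0,\infty)^d$ is unknown. An estimator $\delta$ is evaluated by the risk
\begin{equation*}
R(\delta,\lambda)=\E_\lambda\sum_{i=1}^d\{\delta_i(X)-\lambda_i\}^2 .
\end{equation*}
It dominates another estimator if its risk is nowhere larger and somewhere smaller, and it is admissible if no estimator dominates it.

The usual estimator is $X$. Peng~\cite{peng} proved that it is admissible for $d\le2$ and inadmissible for $d\ge3$. Let $n(x)$ be the number of positive coordinates of $x$, let $H(k)=\sum_{j=1}^k1/j$, and let $S(x)=\sum_iH(x_i)^2$. Peng's estimator and its risk bound are
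\begin{equation}\label{eq:peng}
\delta_i^{\mathrm P}(x)=x_i-\frac{(n(x)-2)_+H(x_i)}{S(x)},\qquad
R(X,\lambda)-R(\delta^{\mathrm P},\lambda)\ge\E_\lambda\frac{(n(X)-2)_+^2}{S(X)},
\end{equation}
with $0/0=0$. Further improvements on $X$ under this loss were found by Hudson~\cite{hudson78,hudson85}, Tsui~\cite{tsui}, Hwang~\cite{hwang}, and Ghosh et al.~\cite{ght}. These estimators are obtained from difference inequalities, or approximations to them, and not from priors. Brown and Farrell~\cite{bf} showed that admissible estimators must be stepwise generalized Bayes. Some admissible estimator dominates $X$ by general complete class theory, but this argument does not identify one. To our knowledge, none has been given for any $d\ge3$. The purpose of this paper is to give one.

More is known for other losses. For the standardized loss $\sum_i(\delta_i-\lambda_i)^2/\lambda_i$, Bayes estimators that dominate $X$ were obtained by Clevenson and Zidek~\cite{cz} and Ghosh and Parsian~\cite{gp}. Admissibility under that loss was studied by Brown and Hwang~\cite{bh}, and Johnstone~\cite{j84,j86} related it to the recurrence of birth--death chains. Stoltenberg and Hjort~\cite{sh} gave an admissible estimator for a variant that also penalizes the error in the total. For the Kullback--Leibler loss, see Ghosh and Yang~\cite{gy} and Komaki~\cite{komaki}. None of these results covers the ordinary squared error.

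The corresponding question for a normal mean was answered in the 1970s. Strawderman~\cite{straw} found proper Bayes minimax estimators for $d\ge5$. Stein~\cite{stein} showed that superharmonic priors give minimax estimators, and the estimator based on the harmonic prior $\|\mu\|^{2-d}$ is admissible by the theory of Brown~\cite{brown}.

Our method comes from Li and Komaki~\cite{lk}, who studied Poisson prediction under the Kullback--Leibler loss. They wrote the prior as a function $f$ times a baseline prior, in coordinates in which the Fisher metric is Euclidean. They then showed that averaging $f$ over the baseline posterior converts the Laplacian exactly into the difference operator that controls the risk. Their coordinates are $\sqrt{\lambda_i}$, and their operator has coefficients linear in the counts. Squared error leads to quadratic coefficients, so their transform does not apply. We recover an exact identity by using their idea one level higher, for the scale parameters of a hierarchical prior.

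The resulting estimator is easy to state. Let $U_1,\dots,U_d$ be independent and uniform on $(0,1)$. Let $\Theta_x$ be the vector with coordinates $2\operatorname{artanh}U_i^{1/(2x_i)}$, read as $0$ when $x_i=0$, and let $e_i$ be the $i$th unit vector. Define
\begin{equation}\label{eq:star}
\delta_i^*(x)=x_i\,\frac{\E\|\Theta_{x+e_i}\|^{2-n(x)}}{\E\|\Theta_x\|^{2-n(x)}}\quad\text{if } n(x)\ge3,
\qquad \delta^*(x)=x\quad\text{if } n(x)\le2 .
\end{equation}
We prove that $\delta^*$ is admissible and dominates $X$ for every $d\ge3$.

Section~\ref{sec:super} gives conditions for domination (Theorem~\ref{thm:dom}) and admissibility (Theorem~\ref{thm:adm}), followed by the main result (Corollary~\ref{cor:main}). Section~\ref{sec:dur} treats different durations. Section~\ref{sec:ex} contains examples, Section~\ref{sec:size} quantifies the improvement, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendices, and they do not rely on the results cited above.

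\section{Improved Bayesian Estimation Using Superharmonic Functions}\label{sec:super}

Letting $\lambda\to0$ shows that an estimator dominating $X$ must vanish at $x=0$. It therefore cannot be the posterior mean under a single prior on $(0,\infty)^d$. As in~\cite{bf}, we use one prior for each face of the sample space. For $I\subseteq\{1,\dots,d\}$, let
\begin{equation*}
\mathcal X_I=\{x\in\N^d:\ x_i>0\text{ if and only if }i\in I\}.
\end{equation*}
When $I$ is fixed, we write $n=|I|$, and vectors, sums, and products are indexed by $I$ unless stated otherwise.

Fix a nonempty $I$ and a measurable function $f=f_I:[0,\infty)^I\to(0,\infty]$. The prior $\pi_f$ sets $\lambda_j=0$ for $j\notin I$, and for $i\in I$ it is given by
\begin{equation}\label{eq:prior}
\lambda_i\mid\sigma\ \sim\ \text{independent exponential with mean }\sigma_i,\qquad
\sigma\sim f(\theta)\prod_i\frac{\dd\sigma_i}{\sigma_i},\qquad
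\theta_i\coloneqq2\operatorname{arsinh}\sqrt{\sigma_i}.
\end{equation}
The choice $f=1$ gives the prior $\prod_i\dd\lambda_i/\lambda_i$, whose posterior mean on $\mathcal X_I$ is $x$. Given $\sigma_i$, the count $X_i$ is geometric, with Fisher information $1/\{\sigma_i(1+\sigma_i)\}$. Thus $\theta$ is the variance-stabilizing parameter of the marginal model (Anscombe~\cite{ans}), and the Fisher metric in $\theta$ is Euclidean.

Put
\begin{equation*}
t(\theta)=\tanh(\theta/2),\qquad q(\theta)=t(\theta)^2,\qquad t_i=t(\theta_i),\qquad q_i=q(\theta_i)=\frac{\sigma_i}{1+\sigma_i}.
\end{equation*}
For $k\ge1$, let $\Theta_k$ have distribution function $q(\theta)^k$ on $[0,\infty)$, and let $\Theta_0=0$. The vector $\Theta_x$ in \eqref{eq:star} has independent coordinates distributed as $\Theta_{x_i}$. Define
\begin{equation*}
F(x)=F_I(x)\coloneqq\E f(\Theta_x),\qquad x\in\N^I.
\end{equation*}
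We have $\mathrm P(X_i=k\mid\sigma)=(1-q_i)q_i^k$ and $\dd\sigma_i/\sigma_i=\dd q_i/\{q_i(1-q_i)\}$. Hence the marginal mass of $x\in\mathcal X_I$ is
\begin{equation}\label{eq:marg}
m(x)=\int f(\theta)\prod_iq_i^{x_i-1}\dd q_i=\frac{F(x)}{\prod_ix_i}.
\end{equation}
The posterior mean of $\lambda_i$ is $(x_i+1)m(x+e_i)/m(x)$. A collection $(f_I)$ therefore defines the stepwise Bayes estimator
\begin{equation}\label{eq:est}
\delta_i^f(x)=x_i\frac{F_I(x+e_i)}{F_I(x)}\quad(i\in I),\qquad \delta^f_j(x)=0\quad(j\notin I),\qquad x\in\mathcal X_I,
\end{equation}
with $\delta^f(0)=0$. The relevant difference operators are
\begin{equation*}
\mathcal D_iF(x)\coloneqq x_i\bigl(x_i+\tfrac12\bigr)\{F(x+e_i)-F(x)\}+x_i\bigl(x_i-\tfrac12\bigr)\{F(x-e_i)-F(x)\}.
\end{equation*}

\begin{theorem}\label{thm:dom}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item Suppose that, for every nonempty $I$, the function $f_I$ is nonincreasing in each coordinate, $F_I(x-e_i)<\infty$ for all $x\in\mathcal X_I$ and $i\in I$, and
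\begin{equation}\label{eq:Fineq}
\sum_{i\in I}\mathcal D_iF_I(x)\le0,\qquad x\in\mathcal X_I .
\end{equation}
Then $0\le\delta^f_i(x)\le x_i$ and
\begin{equation}\label{eq:gain}
R(X,\lambda)-R(\delta^f,\lambda)\ge\E_\lambda\sum_{i:X_i>0}\frac{2X_i-1-\delta_i^f}{\delta_i^f}\,(X_i-\delta_i^f)^2\ge0 .
\end{equation}
If some $F_I$ is not constant on $\mathcal X_I$, then $R(\delta^f,\lambda)<R(X,\lambda)$ for every $\lambda$.
\item If $f\in\mathcal C^2([0,\infty)^I)$ is bounded and has bounded first and second derivatives, then
\begin{equation}\label{eq:inter}
\mathcal D_iF(x)=\E\,\partial_i^2f(\Theta_x),\qquad x\in\mathcal X_I .
\end{equation}
In particular, \eqref{eq:Fineq} holds if $f$ is superharmonic, that is, if $\sum_i\partial_i^2f\le0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:dom}. The two-part form follows~\cite{lk}. It allows singular functions to be treated by approximation, since \eqref{eq:Fineq} passes to limits. Superharmonicity alone is not enough for domination. For $d=1$, the harmonic function $f(\theta)=1+\theta$ gives an estimator different from $X$, and this estimator has larger risk somewhere by the next theorem applied with $f=1$.

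For admissibility, define the vector field $b$ by
\begin{equation*}
b_i(\theta)\coloneqq t_i\,\partial_i\log f(\theta).
\end{equation*}

\begin{theorem}\label{thm:adm}
Suppose that each $f_I$ is positive and $\mathcal C^2$ on $[0,\infty)^I$, except possibly at the origin when $n\ge2$. Suppose also that, for some constant $C$,
\begin{subequations}\label{eq:admcond}
\begin{align}
&\int_{\|\theta\|\le1}f(\theta)\,\dd\theta<\infty,\qquad f(\theta)\le C\|\theta\|^{2-n}\quad\text{for }\|\theta\|\ge1,\label{eq:growth}\\
&\sup_{\theta\neq0}\|b(\theta)\|\le C,\qquad\|\nabla b(\theta)\|\le C\|\theta\|^{-2}\quad\text{for }\|\theta\|\ge1.\label{eq:flat}
\end{align}
\end{subequations}
Then $\delta^f$ is admissible. Moreover, every estimator whose risk is nowhere larger than that of $\delta^f$ equals $\delta^f$.
\end{theorem}

The proof, in Appendix~\ref{app:adm}, applies the method of Blyth~\cite{blyth}, in the form developed by Brown and Hwang~\cite{bh}, to one face at a time.

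Superharmonicity limits how fast $f$ can decay, while \eqref{eq:growth} requires fast decay. Both are satisfied by $f_I(\theta)=\|\theta\|^{2-n}$ for $n\ge3$ and by $f_I=1$ for $n\le2$. With this choice, \eqref{eq:est} becomes \eqref{eq:star}.

\begin{corollary}\label{cor:main}
For every $d\ge3$, the estimator $\delta^*$ is admissible, and $R(\delta^*,\lambda)<R(X,\lambda)$ for every $\lambda\in(0,\infty)^d$.
\end{corollary}

Computing $\delta^*$ requires no high-dimensional integration, because for $x\in\mathcal X_I$ and $n\ge3$,
\begin{equation*}
F(x)=\frac1{\Gamma(n/2-1)}\int_0^\infty s^{n/2-2}\prod_{i\in I}\E\exp(-s\Theta_{x_i}^2)\,\dd s .
\end{equation*}

\section{Improved Estimation for Poisson Processes with Different Durations}\label{sec:dur}

Now let the $i$th process have intensity $\mu_i$ and be observed for a known time $r_i$, so that $X_i$ has mean $\lambda_i=r_i\mu_i$. If $\mu_i$ is estimated by $\delta_i/r_i$, then the sum of squared errors in the intensities is
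\begin{equation}\label{eq:wloss}
\|\delta-\lambda\|_w^2\coloneqq\sum_{i=1}^dw_i(\delta_i-\lambda_i)^2,\qquad w_i=r_i^{-2}.
\end{equation}
The weights can be any positive numbers. They do not affect the posterior mean \eqref{eq:est}.

\begin{theorem}\label{thm:w}
Under the loss \eqref{eq:wloss}, the following hold.
\begin{enumerate}[label=\arabic*)]
\item Part 1 of Theorem~\ref{thm:dom} remains true when the $i$th summands in \eqref{eq:Fineq} and \eqref{eq:gain} are multiplied by $w_i$. For $f$ as in Part 2, the weighted form of \eqref{eq:Fineq} holds if $\sum_iw_i\partial_i^2f\le0$.
\item Theorem~\ref{thm:adm} remains true without change.
\end{enumerate}
\end{theorem}

Appendices~\ref{app:dom} and~\ref{app:adm} are written for general weights, so they prove this theorem as well.

\begin{corollary}\label{cor:w}
Let $d\ge3$ and $c\ge0$. Take $f_I=1$ for $|I|\le2$, and
\begin{equation*}
f_I(\theta)=\Bigl(c+\sum_{i\in I}\theta_i^2/w_i\Bigr)^{-(|I|-2)/2}\qquad\text{for }|I|\ge3 .
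\end{equation*}
Under the loss \eqref{eq:wloss}, $\delta^f$ is admissible and has smaller risk than $X$ at every $\lambda$.
\end{corollary}

Thus an admissible improvement is available however unequal the durations are.

\section{Examples}\label{sec:ex}

In this section and the next, all weights equal one. The proofs are in Appendix~\ref{app:prop}.

\subsection{Point Shrinkage Prior}
The function $(c+\|\theta\|^2)^{-\alpha}$ is superharmonic for $0\le\alpha\le(n-2)/2$. Within this range, only the largest exponent gives an admissible estimator.

\begin{proposition}\label{prop:point}
Let $f_I(\theta)=(c+\|\theta\|^2)^{-\alpha_I}$, where $c\ge0$ and $0\le\alpha_I\le(|I|-2)_+/2$.
\begin{enumerate}[label=\arabic*)]
\item If some $\alpha_I$ is positive, then $\delta^f$ dominates $X$.
\item The estimator $\delta^f$ is admissible if and only if $\alpha_I=(|I|-2)_+/2$ for every nonempty $I$.
\end{enumerate}
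\end{proposition}

\subsection{Mixtures of Subspace Shrinkage Priors}
Condition \eqref{eq:Fineq} is linear in $f$. As in~\cite{lk}, priors that shrink different groups of coordinates can therefore be added. Write $\theta_J=(\theta_j)_{j\in J}$.

\begin{proposition}\label{prop:mix}
Let $d\ge3$. Take $f_I=1$ for $|I|\le2$, and for $|I|\ge3$ take
\begin{equation*}
f_I(\theta)=\sum_{J\subseteq I,\ |J|\ge3}\beta_{I,J}\|\theta_J\|^{2-|J|},
\end{equation*}
where, for each $I$, the coefficients are nonnegative and not all zero. Then $\delta^f$ dominates $X$.
\end{proposition}

\section{Size of the Improvement}\label{sec:size}

The following results describe $\delta^*$ over the whole parameter space, for large counts, and for many small means.

\begin{proposition}\label{prop:size}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item There is an absolute constant $c_0>0$ such that, for all $d\ge3$ and all $\lambda$,
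\begin{equation*}
R(X,\lambda)-R(\delta^*,\lambda)\ge c_0\,\E_\lambda\frac{(n(X)-2)_+^2}{S(X)} .
\end{equation*}
\item For fixed $d$, $\delta^*(x)=\delta^{\mathrm P}(x)+O(1/S(x))$ as $\|x\|\to\infty$.
\item For $\lambda=(\Lambda/d,\dots,\Lambda/d)$,
\begin{equation*}
\limsup_{\Lambda\to\infty}\ \limsup_{d\to\infty}\ \frac{R(\delta^*,\lambda)}{R(X,\lambda)}<0.51 .
\end{equation*}
\end{enumerate}
\end{proposition}

Part 1 has the same form as Peng's bound \eqref{eq:peng}. Our proof gives $c_0=10^{-4}$, which we have not tried to optimize. In Part 2, the shrinkage $\|\delta^{\mathrm P}(x)-x\|$ equals $(n(x)-2)_+/\sqrt{S(x)}$, so the remainder is of smaller order when $n(x)\ge3$. Part 3 shows that the reduction can be a substantial fraction of the total risk.

\section{Discussion}\label{sec:disc}

The harmonic function that gives an admissible improvement for a normal mean also gives one for Poisson means under squared error loss. Two changes are needed. The function is placed on the variance-stabilized scales of an exponential prior, and its dimension is the number of positive counts. Identity \eqref{eq:inter} then reduces domination to an ordinary Laplace inequality, in the same way as the identity of Li and Komaki~\cite{lk} does for prediction.

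The monotonicity assumption in Theorem~\ref{thm:dom} restricts our estimators to shrinkage toward zero. Admissible improvements that shrink toward other points, as the estimators of Ghosh et al.~\cite{ght} do, are not obtained here. We also do not claim that $\delta^*$ dominates $\delta^{\mathrm P}$. Finding an admissible estimator that does so, and treating the negative binomial case of Hwang~\cite{hwang}, are left for future work.

\appendices

\section{Proof of Theorem~\ref{thm:dom}}\label{app:dom}

We work with the loss \eqref{eq:wloss}. Since $t'=(1-q)/2$, the density of $\Theta_k$ for $k\ge1$ is
\begin{equation*}
p_k=(q^k)'=k\,t^{2k-1}(1-q).
\end{equation*}
It is bounded, vanishes at $0$, and decays exponentially.

\subsection{Proof of Part 1}

Step 1 shows that $F$ is nonincreasing and log-convex in each coordinate. Step 2 gives an unbiased estimate of the risk difference. Step 3 compares this estimate with $\mathcal D_iF$.

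\subsubsection*{Step 1}
Fix $x\in\mathcal X_I$ and $i\in I$. Let $g(\tau)$ be the expectation of $f(\Theta_x)$ with the $i$th coordinate replaced by $\tau$, and let $G(k)=\E g(\Theta_k)$. Thus $G(k)$ is $F(x)$ with $x_i$ replaced by $k$. The function $g$ is nonincreasing, and $g(0)=G(0)<\infty$.

For $0<s<g(0)$, the set $\{g>s\}$ is an interval containing $0$. Let $\tau_s\in[0,\infty]$ be its right endpoint. With $q(\infty)=1$ and $0^0=1$,
\begin{equation*}
G(k)=\int_0^{g(0)}\mathrm P\{g(\Theta_k)>s\}\,\dd s=\int_0^{g(0)}q(\tau_s)^k\,\dd s,\qquad k\ge0 .
\end{equation*}
Hence $G$ is nonincreasing, and $G(k)^2\le G(k-1)G(k+1)$ by the Cauchy--Schwarz inequality. Writing
\begin{equation}\label{eq:rho}
\rho_+=\frac{F(x+e_i)}{F(x)},\qquad\rho_-=\frac{F(x)}{F(x-e_i)},\qquad\text{we obtain}\qquad0<\rho_-\le\rho_+\le1 .
\end{equation}
In particular, $0<\delta_i^f(x)\le x_i$.

\subsubsection*{Step 2}
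We use the standard identity $\E_\lambda[\lambda_i\phi(X)]=\E_\lambda[X_i\phi(X-e_i)]$, which follows by shifting the index of summation (see~\cite{peng,hudson78}). For $\delta$ and $\phi$ of polynomial growth, it gives
\begin{equation}\label{eq:ure}
R(\delta+\phi,\lambda)-R(\delta,\lambda)=\E_\lambda\sum_{i=1}^dw_i\bigl\{\phi_i(X)^2+2\phi_i(X)\delta_i(X)-2X_i\phi_i(X-e_i)\bigr\}.
\end{equation}
Take $\delta=X$ and $\phi=\delta^f-X$. The expression in braces is zero if $x_i=0$. If $x_i=k\ge1$, then
\begin{equation*}
\phi_i(x)=k(\rho_+-1),\qquad\phi_i(x-e_i)=(k-1)(\rho_--1).
\end{equation*}
The second formula also holds for $k=1$, because then both sides vanish. The expression in braces is therefore
\begin{equation*}
W_i(x)=k^2(\rho_+^2-1)+2k(k-1)(1-\rho_-).
\end{equation*}
On $\mathcal X_I$, it depends only on $f_I$.

\subsubsection*{Step 3}
By the definition of $\mathcal D_i$,
\begin{equation*}
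\frac{2\mathcal D_iF(x)}{F(x)}-W_i(x)=k(2k-1)\Bigl(\frac1{\rho_-}-1\Bigr)-2k(k-1)(1-\rho_-)-k(2k+1)(1-\rho_+)+k^2(1-\rho_+^2).
\end{equation*}
The derivative of the right-hand side in $\rho_-$ is $-k(2k-1)/\rho_-^2+2k(k-1)$, which is negative on $(0,1]$. By \eqref{eq:rho}, we obtain a lower bound by replacing $\rho_-$ with $\rho_+$. This bound is
\begin{equation*}
k(1-\rho_+)\Bigl\{\frac{2k-1}{\rho_+}-(3k-1)+k\rho_+\Bigr\}=\frac{k(1-\rho_+)^2(2k-1-k\rho_+)}{\rho_+}.
\end{equation*}
Since $\delta_i^f=k\rho_+$, we have shown that
\begin{equation}\label{eq:point}
W_i(x)\le\frac{2\mathcal D_iF(x)}{F(x)}-\frac{2x_i-1-\delta_i^f}{\delta_i^f}\,(x_i-\delta_i^f)^2 .
\end{equation}
Multiply by $w_i$, sum over $i\in I$, and use the weighted form of \eqref{eq:Fineq}. Together with \eqref{eq:ure}, this gives \eqref{eq:gain}.

If $F_I$ is not constant on $\mathcal X_I$, then $\delta_i^f(x)<x_i$ for some $x\in\mathcal X_I$ and $i\in I$. The corresponding term in \eqref{eq:gain} is positive, and $x$ has positive probability under every $\lambda\in(0,\infty)^d$.

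\subsection{Proof of Part 2}

Define $g$ and $G$ as in Step 1. Then $g$ is $\mathcal C^2$ with bounded derivatives, and $G(k)=g(0)+\int_0^\infty g'(1-q^k)\,\dd\theta$. Hence
\begin{equation}\label{eq:first}
G(k+1)-G(k)=\int_0^\infty g'\,q^k(1-q)\,\dd\theta,\qquad k\ge0 .
\end{equation}
Differentiating $p_k=k(t^{2k-1}-t^{2k+1})$ gives
\begin{equation*}
p_k'=k(1-q)\bigl\{(k-\tfrac12)q^{k-1}-(k+\tfrac12)q^k\bigr\},\qquad k\ge1 .
\end{equation*}
Since $p_k$ vanishes at $0$ and at infinity, integration by parts and \eqref{eq:first} yield
\begin{equation*}
\E g''(\Theta_k)=-\int_0^\infty g'p_k'\,\dd\theta
=k(k+\tfrac12)\{G(k+1)-G(k)\}-k(k-\tfrac12)\{G(k)-G(k-1)\}.
\end{equation*}
For $k=x_i$, this is \eqref{eq:inter}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:adm}}\label{app:adm}

Steps 1--3 concern a fixed face. Step 1 represents $\delta^f-X$ as a posterior mean, Step 2 bounds its posterior variance, and Step 3 approximates $\delta^f$ by rules with finite Bayes risk on the face. Step 4 is an induction over the faces. The letter $C$ denotes constants that do not depend on $x$, $\theta$, or $\ell$. We set $b(0)=0$.

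\subsubsection*{Step 1}
By \eqref{eq:growth}, $F$ is finite on $\mathcal X_I$. Since $tp_k=k(q^k-q^{k+1})$, we have
\begin{equation*}
k(p_{k+1}-p_k)=-(tp_k)' .
\end{equation*}
Integrate this identity against $f$ in the variable $\theta_i$, with the other coordinates fixed and positive. The boundary terms vanish, because $tp_k$ vanishes at $0$ and decays exponentially. The bound $|t_i\partial_if|\le Cf$ allows us to integrate over the other coordinates. This gives $x_i\{F(x+e_i)-F(x)\}=\E[(fb_i)(\Theta_x)]$, so
\begin{equation}\label{eq:psi}
\psi(x)\coloneqq\delta^f(x)-x=\frac{\E[(fb)(\Theta_x)]}{F(x)},\qquad x\in\mathcal X_I .
\end{equation}
In particular, $\psi$ is bounded.

\subsubsection*{Step 2}
We show that
\begin{equation}\label{eq:var}
\sum_{x\in\mathcal X_I}\frac{\E\bigl[f(\Theta_x)\|b(\Theta_x)-\psi(x)\|^2\bigr]}{\prod_ix_i}<\infty .
\end{equation}
Given $\theta$, let $Z_i$ be independent with $\mathrm P_\theta(Z_i=k)=(1-q_i)q_i^{k-1}$ for $k\ge1$. Then
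\begin{equation}\label{eq:dual}
\prod_i\frac{p_{x_i}(\theta_i)}{x_i}=\mathrm P_\theta(Z=x)\prod_it_i\le\mathrm P_\theta(Z=x).
\end{equation}
Put $a(x)=(\log x_i)_{i\in I}$. By \eqref{eq:psi}, $\psi(x)$ is the $f$-weighted mean of $b(\Theta_x)$. Replacing it by $b(a(x))$ can therefore only increase the summand in \eqref{eq:var}. By \eqref{eq:dual}, the sum is at most
\begin{equation}\label{eq:var2}
\int f(\theta)\,\E_\theta\|b(\theta)-b(a(Z))\|^2\,\dd\theta .
\end{equation}

Let $\|\theta\|\ge2$ and $s=\|\theta-\theta'\|$. If $s\le\|\theta\|/2$, the gradient bound in \eqref{eq:flat} gives $\|b(\theta)-b(\theta')\|\le Cs/\|\theta\|^2$. Otherwise, boundedness of $b$ gives $\|b(\theta)-b(\theta')\|\le Cs^2/\|\theta\|^2$.

The mean of $Z_i$ is $\nu_i=1/(1-q_i)=\cosh^2(\theta_i/2)$, and $|\log\nu_i-\theta_i|\le\log4$. Every atom of $Z_i$ has probability at most $1/\nu_i$. Together with Markov's inequality, this gives $\mathrm P_\theta\{|\log(Z_i/\nu_i)|\ge v\}\le2e^{-v}$. Thus every moment of $\|\theta-a(Z)\|$ is bounded uniformly in $\theta$.

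It follows that \eqref{eq:var2} is at most $C\int f(\theta)(1+\|\theta\|)^{-4}\dd\theta$, which is finite by \eqref{eq:growth}.

\subsubsection*{Step 3}
For $\ell\ge2$, let
\begin{equation*}
h_\ell(\theta)=\min\Bigl\{1,\Bigl(2-\frac{\log\|\theta\|}{\log\ell}\Bigr)_+\Bigr\}.
\end{equation*}
This Lipschitz function equals $1$ for $\|\theta\|\le\ell$ and $0$ for $\|\theta\|\ge\ell^2$. By \eqref{eq:growth},
\begin{equation}\label{eq:energy}
\int f\,\|\nabla h_\ell\|^2\,\dd\theta\le\frac C{(\log\ell)^2}\int_\ell^{\ell^2}\frac{\dd s}s=\frac C{\log\ell}.
\end{equation}
Let $\pi_\ell$, $F_\ell$, $m_\ell$, and $\delta^\ell$ be defined by \eqref{eq:prior}--\eqref{eq:est} with $fh_\ell^2$ in place of $f$. For each $x\in\mathcal X_I$, monotone convergence gives $m_\ell(x)\to m(x)>0$ and $\delta^\ell(x)\to\delta^f(x)$.

The integration by parts of Step 1, applied to $fh_\ell^2$, gives
\begin{equation*}
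F_\ell(x)\{\delta_i^\ell(x)-\delta_i^f(x)\}=\E[fh_\ell^2(b_i-\psi_i(x))]+2\E[fh_\ell\,t_i\,\partial_ih_\ell],
\end{equation*}
where the integrands are evaluated at $\Theta_x$. By the Cauchy--Schwarz inequality,
\begin{equation*}
F_\ell(x)\|\delta^\ell(x)-\delta^f(x)\|^2\le\frac{2\|\E[fh_\ell^2(b-\psi(x))]\|^2}{F_\ell(x)}+8\E[f\|\nabla h_\ell\|^2].
\end{equation*}
Divide by $\prod_ix_i$ and sum over $\mathcal X_I$. The first term on the right tends to zero for each $x$ by \eqref{eq:psi}, and it is at most $2\E[f\|b-\psi(x)\|^2]$. Its sum therefore tends to zero by \eqref{eq:var} and dominated convergence. The sum of the second terms is at most $C/\log\ell$ by \eqref{eq:dual} and \eqref{eq:energy}. Hence
\begin{equation}\label{eq:blyth}
\Delta_\ell\coloneqq\sum_{x\in\mathcal X_I}m_\ell(x)\|\delta^\ell(x)-\delta^f(x)\|_w^2\longrightarrow0 .
\end{equation}

We also need the quantity
\begin{equation*}
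B_\ell\coloneqq\int\sum_{x\in\mathcal X_I}p(x\mid\lambda)\|\delta^\ell(x)-\lambda\|_w^2\,\pi_\ell(\dd\lambda)
\end{equation*}
to be finite. By \eqref{eq:marg}, $m_\ell(x)\le m_\ell(1,\dots,1)\prod_iq(\ell^2)^{x_i-1}$, where $q(\ell^2)<1$. Given $x$ and $\sigma$, the parameter $\lambda_i$ has a gamma distribution with shape $x_i+1$ and scale $q_i\le1$. Its posterior second moment is thus at most $(x_i+1)(x_i+2)$, and $B_\ell<\infty$.

\subsubsection*{Step 4}
Suppose that $R(\delta',\lambda)\le R(\delta^f,\lambda)$ on $(0,\infty)^d$. Since the loss is strictly convex, it suffices to consider nonrandomized $\delta'$. On $[0,\infty)^d$, the function $R(\delta',\cdot)$ is lower semicontinuous by Fatou's lemma, and $R(\delta^f,\cdot)$ is finite and continuous because $\delta^f-X$ is bounded. The inequality therefore holds on $[0,\infty)^d$.

We show by induction on $|I|$ that $\delta'=\delta^f$ on $\mathcal X_I$. Taking $\lambda=0$ gives $\delta'(0)=0$. Now assume that the claim holds for all proper subsets of $I$, and let $\lambda_j=0$ for $j\notin I$. Then $X$ lies in $\bigcup_{J\subseteq I}\mathcal X_J$, and the contributions of the faces with $J\ne I$ cancel. Thus
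\begin{equation*}
\sum_{x\in\mathcal X_I}p(x\mid\lambda)\|\delta'(x)-\lambda\|_w^2\le\sum_{x\in\mathcal X_I}p(x\mid\lambda)\|\delta^f(x)-\lambda\|_w^2 ,
\end{equation*}
where the norms include all $d$ coordinates. Integrate against $\pi_\ell$. Since $\delta^\ell$ is the posterior mean, Tonelli's theorem gives
\begin{equation*}
B_\ell+\sum_{x\in\mathcal X_I}m_\ell(x)\|\delta'(x)-\delta^\ell(x)\|_w^2\le B_\ell+\Delta_\ell .
\end{equation*}
Cancel $B_\ell$ and let $\ell\to\infty$. By \eqref{eq:blyth}, $m(x)\|\delta'(x)-\delta^f(x)\|_w^2=0$ for every $x\in\mathcal X_I$, which completes the induction. \hfill\IEEEQED

\section{Proofs of the Corollaries and Propositions}\label{app:prop}

\subsection{Proof of Corollaries~\ref{cor:main} and~\ref{cor:w}}

The function $f=1$ satisfies \eqref{eq:Fineq}, and it satisfies \eqref{eq:admcond} when $n\le2$. For $n\ge3$, let
\begin{equation*}
Q(\theta)=c+\sum_i\theta_i^2/w_i,\qquad f=Q^{-\alpha},\qquad0<\alpha\le(n-2)/2 .
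\end{equation*}
This function is nonincreasing in each coordinate. If $c>0$, it satisfies the regularity assumptions in Part 2 of Theorem~\ref{thm:dom}, and
\begin{equation*}
\sum_iw_i\partial_i^2f=-2\alpha Q^{-\alpha-2}\{nQ-2(\alpha+1)(Q-c)\}\le-2\alpha(n-2-2\alpha)Q^{-\alpha-1}.
\end{equation*}
By \eqref{eq:inter},
\begin{equation}\label{eq:slack}
\sum_iw_i\mathcal D_iF(x)\le-2\alpha(n-2-2\alpha)\,\E\,Q(\Theta_x)^{-\alpha-1}\le0 .
\end{equation}

Now let $c=0$. The values $F(x-e_i)$ are finite, since at least $n-1$ coordinates of $\Theta_{x-e_i}$ have bounded densities and $2\alpha<n-1$. The expectation in \eqref{eq:slack} is also finite, since $p_k(\theta)\le k\theta/2$ and $2\alpha+2<2n$. Letting $c\downarrow0$ and using monotone convergence shows that \eqref{eq:slack} holds for $c=0$. For all $c\ge0$, $F$ is strictly decreasing in each coordinate, so domination follows from Theorem~\ref{thm:w}.

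Next,
\begin{equation}\label{eq:b}
b_i(\theta)=-\frac{2\alpha\,\theta_it_i}{w_iQ(\theta)} .
\end{equation}
Since $t(\theta)\le\min\{1,\theta/2\}$ and $0\le(\theta t(\theta))'\le2$, we have $|b_i|\le\alpha$ and $\|\nabla b\|\le C/Q$. Hence \eqref{eq:flat} holds. Condition \eqref{eq:growth} holds when $\alpha=(n-2)/2$, and admissibility follows from Theorem~\ref{thm:w}. This proves Corollary~\ref{cor:w}. Corollary~\ref{cor:main} is the case $c=0$ and $w_i=1$. \hfill\IEEEQED

\subsection{An Expansion for Large Counts}

From now on $w_i=1$. Let
\begin{equation*}
V_k=-\log\{1-q(\Theta_k)\}=2\log\cosh(\Theta_k/2).
\end{equation*}
Its distribution function is $(1-e^{-v})^k$, so $V_k$ is distributed as the maximum of $k$ independent standard exponential variables. Consequently,
\begin{equation}\label{eq:V}
\E V_k=H(k),\qquad\operatorname{Var}V_k=\sum_{j=1}^kj^{-2},\qquad0\le\Theta_k-V_k\le\log4 .
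\end{equation}
Also, $\mathrm P(|V_k-\log k|>v)\le e^{-v}+\exp(-e^v)$. Thus every moment of $\Theta_k-\log k$ is bounded uniformly in $k\ge1$.

\begin{lemma}\label{lem:exp}
Let $n\ge3$ and $f=(c+\|\theta\|^2)^{-\alpha}$, where $c\ge0$ and $0<\alpha\le(n-2)/2$. Let $a=(\log x_i)_{i\in I}$. As $\|x\|\to\infty$ in $\mathcal X_I$,
\begin{equation*}
\delta^f(x)-x=-\frac{2\alpha\,a}{\|a\|^2}+O(\|a\|^{-2}).
\end{equation*}
\end{lemma}

\begin{proof}
The proof of \eqref{eq:psi} applies to this $f$. Put $s=\|\Theta_x-a\|$ and $A=\{s\le\|a\|/2\}$. By the moment bounds, $\mathrm P(A^c)=O(\|a\|^{-K})$ for every $K$.

On $A$, the value $f(\Theta_x)$ lies between two constant multiples of $\|a\|^{-2\alpha}$, and $\|b(\Theta_x)-b(a)\|\le Cs/\|a\|^2$. In particular, $F(x)\ge\|a\|^{-2\alpha}/C$ for large $\|a\|$.

The variables $\Theta_k$ increase stochastically in $k$, so $\E f(\Theta_x)^2\le\E\|\Theta_{(1,\dots,1)}\|^{-4\alpha}$. This is finite because $p_1(\theta)\le\theta/2$ and $4\alpha<2n$. By the Cauchy--Schwarz inequality, $\E[f(\Theta_x)1_{A^c}]=O(\|a\|^{-K})$ for every $K$.

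Since $b$ is bounded, \eqref{eq:psi} now gives $\delta^f(x)-x=b(a)+O(\|a\|^{-2})$. The result follows from \eqref{eq:b} and the boundedness of $a_i\{1-t(a_i)\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:point}}

Part 1 and the ``if'' direction of Part 2 follow from the proof of the corollaries. For the converse, suppose that $\alpha=\alpha_I<(n-2)/2$ for some $I$ with $n\ge3$.

If $\alpha=0$, then $W_i=0$ on $\mathcal X_I$. Replace $f_I$ by $\|\theta\|^{2-n}$. By \eqref{eq:point} and \eqref{eq:slack}, this makes $\sum_iW_i$ negative on $\mathcal X_I$, and it changes nothing on the other faces. Hence $\delta^f$ is inadmissible.

Let $\alpha>0$. For $\epsilon>0$, $x\in\mathcal X_I$, and $i\in I$, define
\begin{equation*}
\phi_i(x)=\epsilon x_i\Bigl(1-\frac1{\rho_+}\Bigr)=\frac{\epsilon\,\psi_i(x)}{\rho_+},
\end{equation*}
and let $\phi_i(x)=0$ in all other cases. By Lemma~\ref{lem:exp}, $\rho_+=1+\psi_i(x)/x_i\to1$ as $\|x\|\to\infty$. Thus $\rho_+\ge\rho_0$ on $\mathcal X_I$ for some $\rho_0>0$, and $\phi$ is bounded.

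Apply \eqref{eq:ure} with $\delta=\delta^f$. The integrand vanishes outside $\mathcal X_I$. On $\mathcal X_I$,
\begin{align*}
\phi_i(x)\delta_i^f(x)-x_i\phi_i(x-e_i)
&=\epsilon\Bigl\{x_i^2(\rho_+-1)+x_i(x_i-1)\Bigl(\frac1{\rho_-}-1\Bigr)\Bigr\}\\
&=\epsilon\Bigl\{\frac{\mathcal D_iF(x)}{F(x)}-\frac{x_i}2\Bigl(\rho_++\frac1{\rho_-}-2\Bigr)\Bigr\}
\le\epsilon\,\frac{\mathcal D_iF(x)}{F(x)},
\end{align*}
where the last step uses \eqref{eq:rho}. By \eqref{eq:b}, $\|b\|^2\le4\alpha^2/Q$. Hence \eqref{eq:psi} and Jensen's inequality give
\begin{equation*}
\|\psi(x)\|^2\le4\alpha^2M(x),\qquad M(x)\coloneqq\frac{\E\,Q(\Theta_x)^{-\alpha-1}}{F(x)}\in(0,\infty).
\end{equation*}
By \eqref{eq:slack}, the integrand in \eqref{eq:ure} is at most
\begin{equation*}
4\alpha\epsilon\bigl\{\epsilon\alpha\rho_0^{-2}-(n-2-2\alpha)\bigr\}M(x).
\end{equation*}
For small $\epsilon$, this is negative throughout $\mathcal X_I$, so $\delta^f+\phi$ dominates $\delta^f$. \hfill\IEEEQED

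\subsection{Proof of Proposition~\ref{prop:mix}}

Each function $\|\theta_J\|^{2-|J|}$ is nonincreasing in every coordinate. By the proof of the corollaries, applied to the coordinates in $J$, its transform is finite at the required points, satisfies \eqref{eq:Fineq}, and is strictly decreasing in those coordinates. Linearity and Part 1 of Theorem~\ref{thm:dom} complete the proof. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:size}}

\subsubsection*{Part 1}
Fix $x\in\mathcal X_I$ with $n\ge3$. Write $\Theta_{x,i}$ for the $i$th coordinate of $\Theta_x$, and put $u_i=x_i-\delta_i^*(x)$. By \eqref{eq:psi} and \eqref{eq:b},
\begin{equation*}
u_i=\frac{n-2}{F(x)}\,\E\bigl[\Theta_{x,i}\,t(\Theta_{x,i})\,\|\Theta_x\|^{-n}\bigr].
\end{equation*}
Both $t(\theta_i)/\theta_i$ and $\|\theta\|^{-n}$ are nonincreasing in $\theta_i$. Fix the other coordinates, and apply Chebyshev's integral inequality under the measure $\theta_i^2p_{x_i}(\theta_i)\,\dd\theta_i$. After integration over the other coordinates, this gives
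\begin{equation*}
u_i\ge\frac{(n-2)\kappa(x_i)}{F(x)}\,\E\bigl[\Theta_{x,i}^2\|\Theta_x\|^{-n}\bigr],\qquad
\kappa(k)\coloneqq\frac{\E[\Theta_k\,t(\Theta_k)]}{\E\Theta_k^2}.
\end{equation*}
Since $F(x)=\E\|\Theta_x\|^{2-n}$, we obtain
\begin{equation}\label{eq:total}
\sum_i\frac{u_i}{\kappa(x_i)}\ge n-2 .
\end{equation}

The function $\theta t(\theta)-2\log\cosh(\theta/2)$ vanishes at $0$ and has derivative $\theta t'(\theta)\ge0$. Thus \eqref{eq:V} gives $\E[\Theta_kt(\Theta_k)]\ge H(k)$. It also gives
\begin{equation*}
\E\Theta_k^2\le\{H(k)+\log4\}^2+\sum_{j=1}^kj^{-2}\le7H(k)^2 .
\end{equation*}
Therefore $\kappa(k)\ge1/\{7H(k)\}$. By \eqref{eq:total},
\begin{equation*}
A_1+A_2\ge\frac{n-2}7,\qquad A_1\coloneqq\sum_{i:x_i=1}u_i,\qquad A_2\coloneqq\sum_{i:x_i\ge2}H(x_i)u_i .
\end{equation*}

The $i$th summand in \eqref{eq:gain} is $u_i^2(x_i-1+u_i)/(x_i-u_i)$. It is at least $u_i^3$ if $x_i=1$, and at least $u_i^2/2$ if $x_i\ge2$. By H\"older's inequality, the sum is at least
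\begin{equation*}
\frac{A_1^3}{n^2}+\frac{A_2^2}{2S(x)} .
\end{equation*}
One of $A_1$ and $A_2$ is at least $(n-2)/14$. Since $(n-2)/n\ge1/3$ and $n\le S(x)$, in either case the last expression is at least $(n-2)^2/\{3\cdot14^3S(x)\}$. This proves Part 1 with $c_0=10^{-4}$.

\subsubsection*{Part 2}
The two estimators coincide when $n(x)\le2$. On each of the other faces, apply Lemma~\ref{lem:exp} with $2\alpha=n-2$, and use $H(k)=\log k+O(1)$.

\subsubsection*{Part 3}
We have
\begin{equation*}
\E\Theta_1^2=\int_0^\infty2\theta(1-q)\,\dd\theta=8\log2,\qquad
\E[\Theta_1t(\Theta_1)]=\frac23\int_0^\infty(1-t^3)\,\dd\theta=\frac{2+4\log2}3 .
\end{equation*}
Hence $\kappa(1)=(1+2\log2)/(12\log2)>0.286$. If $x\in\{0,1\}^d$ has $n\ge1$ positive coordinates, then symmetry and \eqref{eq:total} give
\begin{equation*}
\|\delta^*(x)\|^2\le n\{1-\kappa(1)(1-2/n)_+\}^2 .
\end{equation*}

Let $\lambda_i=\Lambda/d$. Then $R(X,\lambda)=\Lambda$, and $N=\sum_iX_i$ is Poisson with mean $\Lambda$. Since $\delta^*\ge0$,
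\begin{equation*}
R(\delta^*,\lambda)\le\E_\lambda\|\delta^*(X)\|^2+\Lambda^2/d .
\end{equation*}
We always have $\|\delta^*(X)\|^2\le N^2$, and $\mathrm P(\max_iX_i\ge2)\to0$ as $d\to\infty$. Therefore
\begin{equation*}
\limsup_{d\to\infty}\frac{R(\delta^*,\lambda)}{R(X,\lambda)}\le\frac1\Lambda\,\E\bigl[N\{1-\kappa(1)(1-2/N)_+\}^2\,1_{\{N\ge1\}}\bigr].
\end{equation*}
As $\Lambda\to\infty$, the right-hand side tends to $\{1-\kappa(1)\}^2<0.714^2<0.51$. \hfill\IEEEQED

\end{document}
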